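# Zeros of pseudo-Abelian integrals by Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov, and independently Bobieński and Mardešić, proved that the number of zeros of a pseudo-Abelian integral near a generic Darboux polycycle is locally bounded in the parameters. We give a short proof in which the argument of the integral stays real. The integral satisfies Cauchy-type inequalities for a sequence of constant-coefficient differential operators. Rolle's theorem and Noetherianity turn such inequalities directly into a uniform bound on the number of zeros.

## 1. Introduction

### The theorem

Let $P_1,\dots,P_n\in\mathbb R[x,y]$, let $\lambda_1,\dots,\lambda_n>0$, and let $\eta$ be a real polynomial 1-form. Put
$$
\theta=\sum_j\lambda_j\frac{dP_j}{P_j},\qquad f=\prod_j|P_j|^{\lambda_j},\qquad \omega=\frac{\eta}{(P_1\cdots P_n)^m}.
$$
Fix $n$, $m$ and bounds for the degrees. Let $\nu\in\mathbb R^d$ be the list of the exponents $\lambda_j$ and of all coefficients of the $P_j$ and $\eta$. Thus $\nu$ parametrises the admissible pairs $(\theta,\omega)$ of [N].

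**Theorem** ([N, Theorem 2], [BM]). *Suppose that for $\nu=\nu_0$ the real curves $\{P_j=0\}$ are nonsingular and meet transversally, with no triple points. Let $B\subset\mathbb R^2$ be bounded. Then there are $N$, $\varepsilon>0$ and a neighbourhood $V\subset\mathbb R^d$ of $\nu_0$ with the following property. For every $\nu\in V$ and every continuous family of ovals $L_t\subset\{f=t\}\cap B$, $0<t<\varepsilon$, the pseudo-Abelian integral*
$$
I(t)=\oint_{L_t}\omega
$$
*either vanishes identically or has at most $N$ zeros in $(0,\varepsilon)$.*

Zeros are counted with multiplicity throughout. The arbitrary set $B$ expresses the boundedness assumption of [N], where the ovals tend to a bounded separatrix polygon deforming one that exists at $\nu_0$. The exponents vary freely, with no arithmetic condition, and $I$ may vanish identically at $\nu_0$.

### Previous results and proofs

For Abelian integrals, uniform finiteness is due to Varchenko [V] and Khovanskii [K]. Moura treated pseudo-Abelian integrals with fixed exponents satisfying an arithmetic condition (unpublished; see [N]).

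The two proofs of the Theorem, [N] and [BM], follow a common scheme, summarised in [BMN, §2]; see also the survey [NY].

1. Continue $I$ to the universal cover of a punctured disc, by series in [N] and by transport of cycles in [BM].
2. Show that the composition of the operators $I\mapsto I(te^{i\pi\lambda_j})-I(te^{-i\pi\lambda_j})$ annihilates $I$, and control the intermediate functions. In [N] this uses the Mellin transform, its inversion and a quasianalyticity theorem.
3. Bound the number of zeros lost under each operator by Petrov's argument-principle method, and conclude by induction. One boundary arc is handled by Gabrielov's theorem and the other by asymptotic expansions.

A recent preprint [O] presents a uniform bound for the number of limit cycles of planar polynomial vector fields of a given degree. By the Poincaré–Pontryagin criterion, such a bound also controls the sign changes of $I$. Its proof is far longer than those above, and we do not use it.

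### What is new

We replace all three steps by the following criterion, which to my knowledge is new. Given numbers $\alpha_1,\alpha_2,\dots$, write $\partial=d/dz$ and
$$
D_0=1,\qquad D_k=(\partial+\alpha_1)\cdots(\partial+\alpha_k).
$$
Call a real sequence $(\alpha_k)$ *$\kappa$-sparse* if every closed interval of length 1 contains $\alpha_k$ for at most $\kappa$ indices $k$. Repetitions are allowed and the order is arbitrary.

**Proposition.** *Let $U\subset\mathbb C^d$ be a neighbourhood of $\nu_0\in\mathbb R^d$. Let $\alpha_k=\alpha_k(\nu)$ be functions on $U$, and let $F(z,\nu)$ be smooth in $z\ge z_0$ for each $\nu\in U$. Suppose that, for some constants $\kappa,C,\delta>0$:*

*(a) for real $\nu$, the function $F$ is real and $(\alpha_k)$ is real and $\kappa$-sparse;*

*(b) for all $k\ge0$ and $z\ge z_0$, the function $D_kF(z,\cdot)$ is holomorphic on $U$, and*
$$
|D_kF(z,\nu)|\le C^{k+1}k!\,e^{-\delta kz}.
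$$
*Then there are $N$ and $Z$ such that, for all real $\nu$ near $\nu_0$, the function $F(\cdot,\nu)$ either vanishes identically on $[Z,\infty)$ or has fewer than $N$ zeros there.*

For $\alpha_k=k-1$ and $t=e^{-z}$ we have $D_k=(-t)^k(d/dt)^k$. Then (b) with $\delta=1$ is Cauchy's estimate for a function analytic at $t=0$. Pseudo-Abelian integrals satisfy (b) once the integers are replaced by $n$ interlaced arithmetic progressions.

As explained in [N, §1.4], the usual Rolle argument runs into trouble because the exponents collide as $\nu$ varies. Our argument never sorts the exponents or divides by their differences, so collisions do not matter.

The proof needs no continuation in $t$, integral transform, quasianalyticity theorem, argument principle or subanalytic geometry. Beyond calculus and basic properties of power series, it uses two textbook facts:

- The ring of germs of holomorphic functions at a point of $\mathbb C^d$ is Noetherian.
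- A pointwise bounded sequence of continuous linear functionals on a Banach space is bounded in norm (Banach–Steinhaus).

As in the earlier proofs, the bound $N$ is not effective.

**Sources of ideas.** The $D_k$ are the operators of the classical derivation–division algorithm [R]. The use of Noetherianity to bound zeros goes back to Bautin; see [R, FY]. Lemma 1 is a weak form of the classical division theorem with bounds, which we prove directly. Lemma 2 is in the spirit of Bang's real-variable estimates for zeros; see [NSV]. The splitting into sides and corners in §§3.1–3.2 is the standard one, as in [N], and is included for completeness.

## 2. Proof of the Proposition

**Lemma 1.** *Let $(g_s)_{s\in S}$ be a uniformly bounded family of holomorphic functions on $U$, and put $M=\sup_s|g_s|$. There are a finite set $S_0\subset S$ and a constant $K>0$ such that*
$$
M\le K\max_{s\in S_0}|g_s|\quad\text{near }\nu_0 .
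$$

*Proof.* For $\xi\in\ell^1(S)$, the function $g_\xi=\sum_s\xi_sg_s$ is holomorphic on $U$. The germs of all the $g_\xi$ at $\nu_0$ generate an ideal, and finitely many of them, $g_{\xi^1},\dots,g_{\xi^r}$, already generate it. Put $G=\sum_i|g_{\xi^i}|$. Then $g_\xi=O(G)$ near $\nu_0$ for each fixed $\xi$.

We claim that $M=O(G)$ near $\nu_0$. Otherwise there are $\nu_j\to\nu_0$ with $M(\nu_j)>jG(\nu_j)$. The functionals
$$
\xi\mapsto j\,g_\xi(\nu_j)/M(\nu_j)
$$
on $\ell^1(S)$ are then bounded at each $\xi$, while the $j$-th has norm $j$. This contradicts Banach–Steinhaus.

So near $\nu_0$ we have $M\le K_1G\le\sum_s\gamma_s|g_s|$, where the weights $\gamma_s=K_1\sum_i|\xi^i_s|$ are summable. Choose a finite $S_0$ with $\sum_{s\notin S_0}\gamma_s\le\frac12$. Then $M\le\sum_{s\in S_0}\gamma_s|g_s|+\frac12M$, which proves the lemma. ∎

The next lemma involves no parameters. It says that $N$ zeros improve the decay rate of $D_kF$ from $\delta k$ to $\delta N-1$, at the cost of a factor $2^k$. Put
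$$
c=\frac1{\kappa(2\kappa+4)}.
$$

**Lemma 2.** *Let $(\alpha_k)$ be real and $\kappa$-sparse. Let $F$ be a real smooth function on $[0,\infty)$ such that*
$$
|D_kF(z)|\le M\,(c/2)^k\,k!\,e^{-\delta kz}\qquad(k\ge0,\ z\ge0). \tag{1}
$$
*If $F$ has at least $N\ge1$ zeros in $[Z,\infty)$, where $Z>0$, then*
$$
|D_kF(z)|\le M\,c^k\,k!\,e^{-(\delta N-1)z}\qquad(0\le k\le N,\ 0\le z\le Z). \tag{2}
$$

*Proof. Choice of a weight.* The $\alpha_k$ cut $[\delta N-1,\delta N]$ into at most $\kappa+1$ intervals. Let $\beta$ be the midpoint of a longest one. Then $|\alpha_k-\beta|\ge1/(2\kappa+2)$ for all $k$. If $\rho$ is the $i$-th smallest of the numbers $|\alpha_k-\beta|$, sparseness gives
$$
i\le\kappa(2\rho+1)\le\kappa(2\kappa+4)\rho,
$$
that is, $\rho\ge ci$. Hence
$$
\prod_{k<h\le l}|\alpha_h-\beta|\ \ge\ c^{\,l-k}(l-k)!\qquad(0\le k\le l). \tag{3}
$$

*Rolle's theorem.* Write $F_k=D_kF$, so that $e^{\alpha_{k+1}z}F_{k+1}=(e^{\alpha_{k+1}z}F_k)'$. If $F_k$ has $N-k$ zeros, the smallest being $w_k$, then $F_{k+1}$ has $N-k-1$ zeros in $[w_k,\infty)$. This gives points
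$$
Z\le w_0\le\dots\le w_{N-1},\qquad F_k(w_k)=0.
$$
Put $w_N=w_{N-1}$ and
$$
H_k=\max_{0\le z\le w_k}e^{\beta z}|F_k(z)|\qquad(0\le k\le N).
$$

*Comparison of maxima.* Call $l$ *good* if $H_l\le M(c/2)^l\,l!$. The index $N$ is good by (1), since $\beta\le\delta N$.

Suppose $l<N$ is not good. The maximum defining $H_l$ is not attained at $0$, by (1), nor at $w_l$, where $F_l$ vanishes. So it is attained at an interior point. At that point $F_l'=-\beta F_l$, and therefore $F_{l+1}=(\alpha_{l+1}-\beta)F_l$. Since $w_l\le w_{l+1}$, we obtain
$$
|\alpha_{l+1}-\beta|\,H_l\le H_{l+1}. \tag{4}
$$

Given $k\le N$, let $l$ be the first good index with $l\ge k$. By (3) and (4),
$$
H_k\le\frac{M(c/2)^l\,l!}{c^{\,l-k}(l-k)!}=Mc^kk!\binom lk2^{-l}\le Mc^kk!.
$$
This implies (2), because $w_k\ge Z$ and $\beta\ge\delta N-1$. ∎

*Proof of the Proposition.* Replace $F(z,\nu)$ by $F(z+z_1,\nu)$, where $z_1\ge z_0$ and $Ce^{-\delta z_1}\le c/2$. By (b), the holomorphic functions
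$$
g_{k,z}(\nu)=\frac{e^{\delta kz}\,D_kF(z,\nu)}{(c/2)^k\,k!}\qquad(k\ge0,\ z>0)
$$
are now bounded by $C$ on $U$. Let $M(\nu)$, $S_0$ and $K$ be given by Lemma 1 for this family.

The set $S_0$ is finite, and each $(k,z)\in S_0$ has $z>0$. So we can choose $Z>0$ and $N\ge1$ such that
$$
z\le Z,\qquad k\le N,\qquad K\,2^k e^{(\delta k+1-\delta N)z}\le\tfrac12\qquad\text{for all }(k,z)\in S_0 .
$$

Let $\nu$ be real and in the neighbourhood given by Lemma 1. Suppose $F(\cdot,\nu)$ has at least $N$ zeros in $[Z,\infty)$. Inequality (1) holds with $M=M(\nu)$, for $z>0$ by definition and for $z=0$ by continuity. Lemmas 1 and 2 give
$$
M(\nu)\le K\max_{(k,z)\in S_0}|g_{k,z}(\nu)|
\le K\max_{(k,z)\in S_0}2^ke^{(\delta k+1-\delta N)z}\,M(\nu)\le\tfrac12M(\nu).
$$
Thus $M(\nu)=0$, and $F(\cdot,\nu)$ vanishes on $[0,\infty)$. ∎

## 3. Proof of the Theorem

It remains to check (a) and (b) for the integral. Below, $U$ is a sufficiently small complex neighbourhood of $\nu_0$. The letter $C$ denotes constants independent of $\nu\in U$, of $z$ and of all indices; its value may change from line to line.

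### 3.1. Charts

After changing the signs of some $P_j$ (there are $2^n$ cases), we may assume that the ovals lie in $\Omega_\nu=\{P_1>0,\dots,P_n>0\}$. Near each point of $\partial\Omega_{\nu_0}$, the hypothesis gives coordinates $X,Y$, analytic in $(x,y,\nu)$, of one of two kinds.

- **Side:** only $P_j$ vanishes at the point. Put $\mu=\lambda_j$ and $Y=P_j\prod_{h\ne j}P_h^{\lambda_h/\mu}$, and let $X$ be a complementary linear coordinate. Locally $\Omega_\nu=\{Y>0\}$ and $f=Y^\mu$.
- **Corner:** $P_{j'}$ and $P_j$ vanish, with $j'\ne j$. Put $\lambda=\lambda_{j'}$, $\mu=\lambda_j$, $X=P_{j'}$ and $Y=P_j\prod_{h\ne j,j'}P_h^{\lambda_h/\mu}$. Locally $\Omega_\nu=\{X,Y>0\}$ and $f=X^\lambda Y^\mu$.

So $\partial\Omega_{\nu_0}$ is a disjoint union of curves with corners, and finitely many of them meet $\overline B$. For $(t,\nu)$ near $(0,\nu_0)$, the set $\{f=t\}\cap\Omega_\nu$ crosses each coordinate box in a single arc close to this boundary.

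By compactness of $\overline B$, an oval in $B$ enters one of finitely many such boxes. It then follows one component $\Gamma$ of the boundary from box to box. Since the oval stays in $B$, this component is compact, and the oval is determined by $\Gamma$, $t$ and $\nu$. It therefore suffices to treat one compact component $\Gamma$.

### 3.2. Expansion

Fix a small $r>0$ and put $t=r^2e^{-z}$. Near each corner of $\Gamma$, cut the oval at $X^\lambda=r$ and at $Y^\mu=r$. Cut the rest by finitely many analytic transversals into arcs lying in side charts.

A corner arc is parametrised by
$$
X^\lambda=re^{-u},\qquad Y^\mu=re^{-(z-u)},\qquad 0\le u\le z.
$$
On it $dX=-X\,du/\lambda$ and $dY=Y\,du/\mu$. Hence $\omega=g(X,Y,\nu)\,du$, where $g$ does not depend on $r$ and $(XY)^mg$ is holomorphic near $(0,0,\nu_0)$. Expanding $g$ in powers of $X$ and $Y$, we find that the arc contributes
$$
\sum_{p,q\ge-m}c_{pq}(\nu)\int_0^ze^{-pu/\lambda}\,e^{-q(z-u)/\mu}\,du. \tag{5}
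$$
Here $c_{pq}$ is $\pm r^{p/\lambda+q/\mu}$ times a Laurent coefficient of $g$. For small $r$, Cauchy's inequalities give $|c_{pq}|\le C2^{-p-q}$ on $U$.

A side arc is a segment $Y=t^{1/\mu}$, $X_-(Y,\nu)\le X\le X_+(Y,\nu)$, where $X_\pm$ are analytic by the implicit function theorem. Its contribution is $Y^{-m}$ times a function holomorphic near $(Y,\nu)=(0,\nu_0)$. For large $z$ it therefore equals
$$
\sum_{q\ge-m}c_q(\nu)\,e^{-qz/\mu},\qquad |c_q|\le C^{\,q+m+1}. \tag{6}
$$

Now list all the exponents in one sequence, shifted by a real constant $A$:
$$
\alpha_{pn+j}=A+\frac{p-m}{\lambda_j}\qquad(p\ge0,\ 1\le j\le n).
$$
For $A$ large and $U$ small there is $\delta>0$ such that
$$
\operatorname{Re}\alpha_k\ge\delta k,\qquad|\alpha_k|\le Ck\qquad\text{on }U. \tag{7}
$$
For real $\nu$, the sequence consists of $n$ real arithmetic progressions whose steps are bounded below. So it is $\kappa$-sparse for a fixed $\kappa$.

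Put
$$
e_l(z)=e^{-\alpha_lz},\qquad e_{il}(z)=\int_0^ze_i(z-u)\,e_l(u)\,du\quad(i<l).
$$
Up to an exponential factor, the $e_{il}$ are the Leontovich–Écalle–Roussarie compensators. By (7), for $z\ge0$,
$$
|e_l(z)|\le e^{-\delta lz},\qquad|e_{il}(z)|\le\delta^{-1}e^{-\delta iz}. \tag{8}
$$

After multiplication by $e^{-Az}$, each exponential in (6) becomes some $e_l$. Each integral in (5) becomes some $e_{il}$, because convolution is symmetric and the two indices are distinct (as $j\ne j'$). Moreover $l/n\le p+q+2m+1$ for that term. Summing over the arcs, we get, for real $\nu\in U$ and $z\ge z_0$,
$$
e^{-Az}I(r^2e^{-z})=F(z,\nu):=\sum_{l\ge1}\Big(b_l\,e_l(z)+\sum_{i<l}a_{il}\,e_{il}(z)\Big). \tag{9}
$$
The coefficients are holomorphic on $U$ and satisfy $|a_{il}|\le C2^{-l/n}$ and $|b_l|\le C^l$. Taking $z_0\ge0$ large enough, we have, for some $\sigma>0$,
$$
|a_{il}|\le Ce^{-2\sigma l},\qquad|b_l|\,e^{-\delta lz_0}\le Ce^{-2\sigma l}. \tag{10}
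$$
The series (9) thus defines $F$ for all $\nu\in U$ and $z\ge z_0$, and (a) holds.

### 3.3. The Cauchy-type inequalities

Differentiation gives
$$
(\partial+\alpha_h)e_l=(\alpha_h-\alpha_l)e_l,\qquad
(\partial+\alpha_h)e_{il}=(\alpha_h-\alpha_i)e_{il}+e_l .
$$
For $h\le k$, all coefficients here have modulus at most $C(k+l)$, by (7). Applying these formulas for $h=1,\dots,k$, we get
$$
D_ke_{il}=\phi\,e_{il}+\chi\,e_l,\qquad D_ke_l=\psi\,e_l,\qquad|\phi|,|\chi|,|\psi|\le\big(C(k+l)\big)^k,
$$
with $\phi,\chi,\psi$ independent of $z$.

The factors of $D_k$ commute. If $i\le k$, one of them is $\partial+\alpha_i$, which turns $e_{il}$ into $e_l$, so $\phi=0$. If $l\le k$, another is $\partial+\alpha_l$, which kills $e_l$, so $\phi=\chi=\psi=0$.

Thus only the $e_l$ with $l>k$ and the $e_{il}$ with $i>k$ survive. For these, and for $z\ge z_0$, (8) gives
$$
|e_l(z)|\le e^{-\delta lz_0}\,e^{-\delta k(z-z_0)},\qquad|e_{il}(z)|\le\delta^{-1}e^{-\delta k(z-z_0)}.
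$$
Apply $D_k$ to (9) term by term, and use (10) together with $(k+l)^k\le k!\,\sigma^{-k}e^{\sigma(k+l)}$:
$$
|D_kF(z,\nu)|\le C^{k+1}e^{-\delta k(z-z_0)}\sum_{l\ge1}l\,e^{-2\sigma l}(k+l)^k\le C^{k+1}k!\,e^{-\delta kz}.
$$
For each $k$ the series converges uniformly on $[z_0,\infty)\times U$. This justifies the termwise differentiation and shows that $D_kF$ is holomorphic in $\nu$. So (b) holds.

The Proposition now gives $N$ and $Z$ such that, for all real $\nu$ near $\nu_0$, the function $F(\cdot,\nu)$ either vanishes on $[Z,\infty)$ or has fewer than $N$ zeros there. By (9), the same holds for $I$ on $(0,\varepsilon)$, where $\varepsilon=r^2e^{-Z}$. Taking the largest $N$, the smallest $\varepsilon$ and a common neighbourhood over the finitely many choices of signs and of $\Gamma$ proves the Theorem. ∎
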